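\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A criterion for infinite-time incompleteness]{A capacity criterion for infinite-time incompleteness of the Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahashi and Yamamoto found a Yamabe flow on $\R^n\setminus\{0\}$ which is complete at every time and tends to the incomplete flat metric. We determine all domains in closed manifolds of dimension $n\geq3$ whose conformal class allows this behavior, together with all possible limits. A conformal metric on such a domain is the limit of a complete Yamabe flow if and only if it is scalar flat and the complement of the domain has zero Bessel capacity $C_{1+2/n,\,n/2}$. No curvature bound or symmetry is assumed. On arbitrary manifolds, we characterize the limits of complete flows with nonnegative scalar curvature.
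\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We ask which metrics can be reached in infinite time by a complete solution of the Yamabe flow
\begin{equation}\label{eq:yf}
\partial_t g_t=-\scal(g_t)g_t .
\end{equation}
All manifolds are connected and have dimension $n\geq3$. We call a metric $h$ on $M$ \emph{attainable} if there is a smooth solution $g_t$, $t\in[0,\infty)$, which is complete for every $t$ and converges to $h$ in $C^\infty_\loc(M)$. When $h$ is incomplete, this is the \emph{infinite-time incompleteness} of Takahashi and Yamamoto \cite{TY}. Our main theorem identifies the attainable metrics in the conformal class of any domain of a closed manifold. We first describe the related work.

\subsection{Noncompact Yamabe flow}
The flow can both create and destroy completeness. Schulz \cite{S20} proved that a closed manifold with a closed $k$-dimensional submanifold removed starts an instantaneously complete flow exactly when $k>(n-2)/2$. Flows on $\R^n$ with a cylindrical end can become incomplete in finite time, see Daskalopoulos, King and Sesum \cite{DKS}. Long time solutions with nonnegative initial scalar curvature were constructed by Ma \cite{Ma} using lower barriers.

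Takahashi and Yamamoto \cite{TY} showed that completeness can also be lost only in the limit. For $c_1,c_2>0$ and $(n-2)/2<\beta<n-2$, they proved that the flow on $\R^n\setminus\{0\}$ starting from
\begin{equation}\label{eq:TY}
(c_1|x|^{-\beta}+c_2)^{\frac4{n-2}}g_{\R^n}
\end{equation}
stays complete and converges to a multiple of $g_{\R^n}$. Their proof uses radial barriers and builds on the study of point singularities by V\'azquez and Winkler \cite{VW}. For the fast diffusion equation with finitely many singular points, see also Hui and Kim \cite{HK}.

\subsection{Singular sets and capacity}
Let $(N,g)$ be a closed manifold. Put
\[
\alpha:=\frac2{n-2},\qquad p:=1+2\alpha=\frac{n+2}{n-2},\qquad
W^\mu(x):=\int_0^\infty\mu(B(x,r))^\alpha\,\frac{dr}{r^2},
\]
where $\mu$ is a finite positive measure on $N$. For compact $K\subset N$, let $\Capa(K)$ be the Bessel capacity $C_{1+2/n,\,n/2}$, computed in charts. Only its vanishing matters here. By the dual definition of capacity and Wolff's inequality (see \cite{HW} and \cite[Chapters 2 and 4]{AH}),
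\begin{equation}\label{eq:HW}
\Capa(K)>0\iff \int W^\mu d\mu<\infty\ \text{ for some measure $\mu\neq0$ on $K$}.
\end{equation}
The capacity vanishes if $\mathcal H^{(n-2)/2}(K)<\infty$, and it is positive if $\dim_HK>(n-2)/2$, see \cite[Chapter 5]{AH}.

This capacity is known from the stationary problem. Karakhanyan \cite{Ka} showed that $S^n\setminus K$ has a complete scalar flat conformal metric exactly when $\Capa(K)=0$. A compactness step in that argument was completed by Deng \cite{De}. For constant positive scalar curvature see Li and Zhang \cite{LZ}. For constant negative scalar curvature a different capacity is relevant, see Labutin \cite{La}.

\subsection{Main result}
We write $Y(N,g)$ for the Yamabe constant.

\begin{theorem}\label{th:main}
Let $(N,g)$ be a closed manifold of dimension $n\geq3$. Let $M\subsetneq N$ be a nonempty connected open set and $K:=N\setminus M$.
\begin{enumerate}[\rm(1)]
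\item A metric $h$ on $M$ conformal to $g$ is attainable if and only if $\scal(h)=0$ and $\Capa(K)=0$.
\item Suppose that $\Capa(K)>0$, and let $S\subset M$ be compact. There is $c>0$ such that every Yamabe flow $g_t$, $t\in[0,T)$, on $M$ which is conformal to $g$ and complete for $t>0$ satisfies $g_t\geq c\,t\,g$ on $S$.
\item Infinite-time incompleteness occurs in the conformal class of $g|_M$ if and only if $\Capa(K)=0$ and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $Y(N,g)=0$;
\item $Y(N,g)>0$ and $K$ has at least two points.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, the flat metric on a domain of $\R^n$ is attainable exactly when the complement has zero capacity. The case treated in \cite{TY} is the complement of one point. If $K$ is a closed $k$-dimensional submanifold, the capacity condition is $k\leq(n-2)/2$, with the endpoint included. Removing a closed half-line from $\R^n$, $n\geq4$, gives infinite-time incompleteness on a manifold diffeomorphic to $\R^n$. Case (a) includes the once punctured flat torus. A lower bound as in (2) was proved by Schulz \cite[Proposition 2.2]{S19} for rotationally symmetric flows on hyperbolic space.

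For flows of nonnegative scalar curvature, no compactification is needed.

\begin{theorem}\label{th:general}
For a noncompact Riemannian manifold $(M,h)$ of dimension $n\geq3$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The metric $h$ is attainable by a flow with $\scal(g_t)\geq0$ for all $t$.
\item The metric $h$ is scalar flat and conformal to a complete metric of nonnegative scalar curvature.
\end{enumerate}
\end{theorem}

The flows of \cite{TY} are of this type. Indeed, $|x|^{-\beta}$ is strictly superharmonic, so \eqref{eq:TY} has positive scalar curvature. (The opposite sign in \cite[Theorem 1.1 (3)]{TY} comes from a missing factor $n-1$ in the radial Laplacian.)

The sign condition cannot be dropped from Theorem \ref{th:general} (1), since the metrics in case (a) of Theorem \ref{th:main} are attainable and fail condition (2). We do not have a criterion which covers arbitrary manifolds and arbitrary signs together. Unlike \cite{TY}, we make no claim about uniqueness of the flows or the asymptotic shape of their ends.

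\subsection{Reduction to the fast diffusion equation}
For a background metric $g$, let $L:=-\Delta+\kappa\scal(g)$ with $\kappa:=\frac{n-2}{4(n-1)}$. Then $\kappa\scal(v^{2\alpha}g)=v^{-p}Lv$. After multiplying time by the constant $p(n-1)$, the flow \eqref{eq:yf} for $g_t=v(\cdot,t)^{2\alpha}g$ becomes
\begin{equation}\label{eq:L}
\partial_tv^p=-Lv .
\end{equation}
For a scalar flat background this is the fast diffusion equation
\begin{equation}\label{eq:fde}
\partial_tv^p=\Delta v .
\end{equation}
We call a positive function $v$ on $M$ \emph{complete} if $v^{2\alpha}g$ is complete. Equivalently, $\int_\gamma v^\alpha=\infty$ for every divergent curve $\gamma$, that is, every curve which eventually leaves each compact subset of $M$.

The equation is uniformly parabolic wherever $v$ lies between two positive constants. In this situation we freely use the standard existence theory, comparison principle and interior estimates \cite{LSU}. The letters $c,C$ denote positive constants that may change from line to line.

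\subsection{The initial metric}
Our initial data have the form $1+\sum_jw_j$. The term $w_j$ is small on large compact sets, but it makes all divergent curves long. It is the potential of finitely many concentrated masses. A mass $m$ spread over a ball of radius $\rho$ produces scalar curvature at most $C\rho^2m^{1-p}$. Concentration therefore makes the curvature small at no cost in total mass, and small curvature makes $w_j$ last for a long time. Precisely, if $w\geq0$ and $-\Delta w\leq w^p/T$, then
\begin{equation}\label{eq:sub}
\underline v:=(1-t/T)^{1/p}w\quad\text{satisfies}\quad
\partial_t\underline v^p=-w^p/T\leq\Delta\underline v\quad\text{for }0\leq t<T.
\end{equation}
This is the only nonconstant lower barrier we need.

\subsection{Organization of this paper}
Section \ref{sec:exist} constructs convergent complete solutions of \eqref{eq:fde}. Section \ref{sec:growth} shows that positive capacity forces complete solutions of \eqref{eq:L} to grow. Section \ref{sec:geom} deduces the geometric statements.

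\section{Convergent singular solutions of the fast diffusion equation}\label{sec:exist}

We prove two existence theorems.

\begin{theorem}\label{th:mono}
Suppose that a noncompact manifold $(M,g)$ carries a nonconstant, smooth, complete, superharmonic function $w$. Then \eqref{eq:fde} has a smooth solution $v\geq1$ on $M\times[0,\infty)$ such that
\begin{enumerate}[\rm(i)]
\item $\partial_tv\leq0$;
\item $v(\cdot,t)$ is complete for every $t$;
\item $v(\cdot,t)\to1$ in $C^\infty_\loc(M)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:mass}
Let $M=N\setminus K$ be as in Theorem \ref{th:main}, with $\Capa(K)=0$. Then \eqref{eq:fde} has a smooth solution $v\geq1$ on $M\times[0,\infty)$ which is complete for every $t$ and converges to a constant in $C^\infty_\loc(M)$.
\end{theorem}

Solving \eqref{eq:fde} on an exhaustion between barriers is a standard scheme, compare \cite{Ma,TY}. The work here lies in the choice of data. The link between length and $W^\mu$ in Subsection \ref{ss:pot} comes from \cite{Ka}.

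\subsection{Existence and monotonicity}
Assume the hypotheses of Theorem \ref{th:mono}. Since $w$ is not constant, $-\Delta$ has a minimal positive Green function $G$ on $M$. Fix an exhaustion $D_1\Subset D_2\Subset\cdots$ by smooth domains and a point $x_0\in D_1$.

\begin{lemma}\label{lem:block}
For each $j\geq1$ there is a nonnegative $\nu_j\in C_c^\infty(M\setminus\overline{D_j})$ such that $w_j:=G\nu_j$ satisfies
\[
w_j(x_0)\leq2^{-j},\qquad \nu_j\leq w_j^p/j,\qquad \int_\gamma(1+w_j)^\alpha\geq j
\]
for every divergent curve $\gamma$ starting at $x_0$.
\end{lemma}

\begin{proof}
The potential of $1_{D_{j+1}}|\Delta w|$ is bounded. Choose $\eps>0$ with
\[
\eps\,G(1_{D_{j+1}}|\Delta w|)\leq1/2,\qquad \eps w(x_0)<2^{-j}.
\]
Since $\eps w$ is complete, there is $k>j+1$ such that $\int_\gamma(\eps w)^\alpha\geq j$ for every curve from $x_0$ to $\partial D_k$.

The balayage of $\eps w$ onto $\overline{D_{k+1}}$ is the potential of a finite measure on $\overline{D_{k+1}}$, and it equals $\eps w$ in $D_{k+1}$. Let $\mu$ be the part of this measure outside $D_{j+1}$. Then
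\[
\eps w-1/2\leq G\mu\leq\eps w\quad\text{on }\overline{D_k}.
\]
Approximate $\mu$ weakly by finite sums $\sum m_i\delta_{x_i}$ with $m_i>0$ and distinct $x_i\in\supp\mu$. Replace each atom by a smooth density of mass $m_i$, supported in $B(x_i,\rho)$ and bounded by $Cm_i\rho^{-n}$. For small $\rho$ these balls are disjoint, and the resulting density $\nu$ satisfies $G\nu\geq cm_i\rho^{2-n}$ on $B(x_i,\rho)$. Hence
\begin{equation}\label{eq:conc}
\nu\leq C\rho^2m_i^{1-p}(G\nu)^p\quad\text{on }B(x_i,\rho).
\end{equation}
Choosing $\rho$ small for each finite sum, we obtain smooth densities $\nu^l\to\mu$ with $\nu^l\leq(G\nu^l)^p/j$. Their supports lie in a fixed compact subset of $M\setminus\overline{D_j}$.

Now $G\nu^l(x_0)\to G\mu(x_0)<2^{-j}$. Lower semicontinuity of $G$ gives $\liminf G\nu^l(y_l)\geq G\mu(y)$ whenever $y_l\to y$. By compactness, $1+G\nu^l\geq\eps w$ on $\overline{D_k}$ for large $l$. Take $\nu_j:=\nu^l$ with $l$ large.
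\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mono}]
The sum $\nu:=\sum\nu_j$ is locally finite and $G\nu(x_0)\leq1$. Thus $v_0:=1+G\nu$ is smooth and superharmonic. Let $v_k$ solve \eqref{eq:fde} in $D_k\times(0,\infty)$ and equal $v_0$ on the parabolic boundary. Comparison and \eqref{eq:sub} give
\[
\max\{1,(1-t/j)_+^{1/p}w_j\}\leq v_k\leq v_0\quad\text{for all }j.
\]
Comparing $v_k$ with its time translates shows that it is nonincreasing in $t$. A subsequence converges in $C^\infty_\loc(M\times[0,\infty))$ to a solution $v$ with the same bounds and monotonicity. This proves (i).

For $j\geq2t$ we have $v(\cdot,t)\geq\max\{1,w_j/2\}\geq(1+w_j)/3$. Hence every divergent curve from $x_0$ has length at least $3^{-\alpha}j$ for all large $j$, which gives (ii).

By (i) and interior estimates, $v(\cdot,t)$ converges smoothly on compact sets to a harmonic function $v_\infty$ with $0\leq v_\infty-1\leq G\nu$. A potential has no nonzero nonnegative harmonic minorant, so $v_\infty=1$.
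\end{proof}

\subsection{Estimates of potentials}\label{ss:pot}
From here to the end of Section \ref{sec:growth}, $M=N\setminus K$ is as in Theorem \ref{th:main}. Let $d$ be the distance on $N$ and $P$ the Green kernel of $1-\Delta$ on $N$. Then $cd^{2-n}\leq P\leq Cd^{2-n}$ and $|\nabla P|\leq Cd^{1-n}$. Put $I\mu(y):=\int d(x,y)^{1-n}d\mu(x)$.

\begin{lemma}\label{lem:wolff}
If $W^\mu\leq A$ on $\supp\mu$, then
\[
\int_N I\mu\,(P\mu)^\alpha\leq CA\mu(N),\qquad \int_N(P\mu)^p\leq CA^2\mu(N).
\]
\end{lemma}

\begin{proof}
Fix $x\in\supp\mu$. Put $r_k:=2^{1-k}\operatorname{diam}N$, $B_k:=B(x,r_k)$ and $b_k:=r_k^{-1/\alpha}\mu(B_k)$ for $k\geq0$. Since $\max\{1,\alpha\}<n/(n-2)$, the inequalities of H\"older and Minkowski give
\[
\Big(r_k^{-n}\int_{B_k}(P\mu)^\alpha\Big)^{1/\alpha}
\leq C\int\max\{r_k,d(x,z)\}^{2-n}d\mu(z)\leq C\sum_{i\leq k}r_i^{-1/\alpha}b_i .
\]
Therefore
\[
\int_Nd(x,\cdot)^{1-n}(P\mu)^\alpha
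\leq C\sum_k\Big(\sum_{i\leq k}2^{-\frac{k-i}\alpha}b_i\Big)^\alpha
\leq C\sum_k\sum_{i\leq k}2^{-\frac{k-i}2}b_i^\alpha\leq CW^\mu(x).
\]
Integration against $\mu$ proves the first estimate.

For the second we use Hedberg's splitting \cite{He}. We have $\mu(B(x,r))^\alpha\leq rW^\mu(x)$, so $\mu(B(y,r))\leq(2Ar)^{1/\alpha}$ for all $y\in N$. Splitting the potential at distance $r$ yields
\[
P\mu\leq CrI\mu+C(A/r)^{1/\alpha}\quad\text{for all }r>0.
\]
Optimizing in $r$ gives $(P\mu)^{1+\alpha}\leq CA\,I\mu$. Multiply by $(P\mu)^\alpha$ and integrate.
\end{proof}

\begin{lemma}\label{lem:null}
Suppose that $\Capa(K)=0$. For each $j\geq1$ there is a smooth function $\nu_j\geq0$ on $N$, supported within distance $1/j$ of $K$, such that $w_j:=P\nu_j$ satisfies
\[
\|\nu_j\|_{L^1}+\|w_j\|_{L^p}\leq2^{-j},\qquad \nu_j\leq Cj^{-2}w_j^p .
\]
Moreover, a smooth function $u$ on $M$ is complete if $u\geq c\max\{1,w_j\}$ for some $c>0$ and all large $j$.
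\end{lemma}

\begin{proof}
For $0<\delta<1/4$ and a probability measure $\sigma$ on $K$, define
\[
\Phi^\sigma(x):=\int_\delta^1\!\!\int_{B(x,r)}\sigma(B(y,r))^\alpha\,\frac{dy\,dr}{r^{n+2}},\qquad
\mathcal E_\delta(\sigma):=\int_\delta^1\!\!\int_N\sigma(B(y,r))^{1+\alpha}\,\frac{dy\,dr}{r^{n+2}} .
\]
Then $\Phi^\sigma$ is continuous, $\mathcal E_\delta(\sigma)=\int\Phi^\sigma d\sigma$, and
\begin{equation}\label{eq:Phi}
c\int_\delta^1\sigma(B(x,r/2))^\alpha\frac{dr}{r^2}\leq\Phi^\sigma(x)\leq C\int_\delta^1\sigma(B(x,2r))^\alpha\frac{dr}{r^2}.
\end{equation}
By dominated convergence $\mathcal E_\delta$ is weakly continuous, so it attains its minimum $E_\delta$ at some $\sigma$. We have $E_\delta\to\infty$ as $\delta\to0$. Otherwise a weak limit $\sigma_0$ of minimizers would satisfy $\int W^{\sigma_0}d\sigma_0<\infty$, contradicting \eqref{eq:HW}.

Varying $\sigma$ towards a Dirac mass gives $\Phi^\sigma\geq E_\delta$ on $K$, and hence equality on $\supp\sigma$. Let $\mu:=m\sigma$, where $m^\alpha E_\delta=j$. Then $m\to0$ as $\delta\to0$, and we assume $m\leq1$. By \eqref{eq:Phi},
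\begin{equation}\label{eq:two}
\int_\delta^\infty\mu(B(x,r))^\alpha\frac{dr}{r^2}\quad
\begin{cases}\ \geq cj&\text{for }x\in K,\\ \ \leq C_0j&\text{for }x\in\supp\mu,\end{cases}
\end{equation}
with constants independent of $j$ and $\delta$.

Take a maximal $\delta$-separated set $\{x_i\}$ in $\supp\mu$, and partition $\supp\mu$ into Borel sets $S_i\subset B(x_i,\delta)$. Put $m_i:=\mu(S_i)$ and discard the indices with $m_i=0$. By \eqref{eq:two},
\[
\rho_i:=m_i^\alpha/(2C_0j)\leq\delta/2 .
\]
On each of the disjoint balls $B(x_i,\rho_i)$ place a smooth compactly supported density of mass $m_i$, bounded by $Cm_i\rho_i^{-n}$. Let $\nu_j$ be their sum. As in \eqref{eq:conc}, $\nu_j\leq Cj^{-2}w_j^p$.

In passing from $\mu$ to $\nu_j$, mass moves by less than $2\delta$. Thus $\nu_j(B(y,r))\leq\mu(B(x_i,4r))$ for $y\in B(x_i,\rho_i)$ and $r\geq\delta$. The ball $B(y,\delta)$ meets a bounded number of the balls $B(x_k,\rho_k)$, and for each of these
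\[
\int_0^\infty\big(m_k\min\{1,r/\rho_k\}^n\big)^\alpha\frac{dr}{r^2}\leq C\frac{m_k^\alpha}{\rho_k}\leq Cj .
\]
Hence $W^{\nu_j}\leq Cj$ on $\supp\nu_j$, and Lemma \ref{lem:wolff} gives $\int w_j^p\leq Cj^2m$. The conditions on the norms and the support now hold for $\delta$ small enough.

Finally, let $x\in K$ and $r=d(x,y)\geq\delta$. Then
\[
w_j(y)\geq cr^{2-n}\nu_j(B(x,3r))\geq cr^{2-n}\mu(B(x,r)).
\]
A divergent curve $\gamma$ of finite $g$-length converges to some $x\in K$. If it starts at distance $r_0$ from $x$, then \eqref{eq:two} gives $\int_\gamma w_j^\alpha\geq cj-C/r_0$. Letting $j\to\infty$, we get $\int_\gamma u^\alpha=\infty$. For curves of infinite $g$-length this follows from $u\geq c$.
\end{proof}

\subsection{Convergence of solutions with finite mass}

\begin{proof}[Proof of Theorem \ref{th:mass}]
Take $w_j$ from Lemma \ref{lem:null} and put $U_J:=\sum_{j\leq J}w_j$. These sums converge in $L^p(N)$ and in $C^\infty_\loc(M)$. Let $v_J$ be the smooth solution of \eqref{eq:fde} on $N\times[0,\infty)$ with initial value $1+U_J$. Then $1\leq v_J\leq v_{J+1}$. The mass $m_J:=\int_Nv_J^p$ is constant in time, and $m_J\uparrow m_\infty<\infty$.

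We first bound $v_J$ locally in $M$, uniformly in $J$ and $t$. Fix concentric closed balls $B\subset\operatorname{int}B'$, $B'\subset M$, and a smooth probability density $\phi$ supported in $B$. Let $G_0$ be a Green kernel of $-\Delta$ on $N$, normalized by adding a constant so that $0\leq G_0\leq Cd^{2-n}$. Put
\[
z_J:=U_J+G_0U_J+\big(\max G_0\phi-G_0\phi\big)\int_NU_J .
\]
Then $z_J\geq U_J$, and $-\Delta z_J=\sum_{j\leq J}\nu_j\geq0$ outside $B$. The functions $z_J$ are locally uniformly bounded in $M$, say $z_J\leq C_1$ on $B'$.

Fix $T>0$ and let $A:=\max_{B\times[0,T]}v_J$. Comparison on $N\setminus B$ gives
\begin{equation}\label{eq:upper}
v_J\leq A+z_J\quad\text{on }N\times[0,T].
\end{equation}
Suppose that $A\geq2(1+C_1)$, and set $u(x,t):=A^{-p}v_J(x,A^{p-1}t)^p$. This solves $\partial_tu=\Delta u^{1/p}$. On $B'$ it is at most $2^p$, and initially at most $2^{-p}$. It equals $1$ somewhere in $B$ at some time $t_1$. Thus $y:=(u-2^{-p})_+$, extended by zero to negative times, is a subsolution on $B'$ of a divergence form equation whose ellipticity constants depend only on $p$. The local boundedness estimate for subsolutions \cite{LSU} gives
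\[
(1-2^{-p})^2\leq C\int_{t_1-1}^{t_1}\int_{B'}y^2\leq CA^{-p}m_\infty .
\]
So $A$ is bounded independently of $J$ and $T$, and \eqref{eq:upper} is the required bound.

Consequently $v:=\lim v_J$ is a smooth solution on $M\times[0,\infty)$, with local derivative bounds uniform in time. Since $-\Delta w_j\leq\nu_j\leq Cj^{-2}w_j^p$, the barrier \eqref{eq:sub} gives $v(\cdot,t)\geq w_j/2$ for fixed $t$ and all large $j$. Hence $v(\cdot,t)$ is complete by Lemma \ref{lem:null}.

Each $v_J$ stays between the extrema of its initial value, and
\[
\frac d{dt}\int_Nv_J^{p+1}=-\frac{p+1}p\int_N|\nabla v_J|^2 .
\]
Thus $v_J$ converges uniformly to a constant along a sequence of times, and by comparison as $t\to\infty$. Conservation of mass gives $v_J^p\to m_J/\Vol(N)$. Since $\|v^p(t)-v_J^p(t)\|_{L^1}=m_\infty-m_J$ for every $t$, we obtain $v^p(t)\to m_\infty/\Vol(N)$ in $L^1$. The local derivative bounds upgrade this to $C^\infty_\loc(M)$.
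\end{proof}

\section{Growth of complete solutions}\label{sec:growth}

The result of this section involves no condition on the solution near $K$.

\begin{theorem}\label{th:growth}
Suppose that $\Capa(K)>0$, and let $S\subset M$ be compact. There is $\eps_0>0$ with the following property. If $v$ is a smooth positive solution of \eqref{eq:L} on $M\times[0,8]$ and $v(x_0,8)<\eps_0$ for some $x_0\in S$, then $v(\cdot,t)$ is not complete for almost every $t\in(2,3)$.
\end{theorem}

Completeness gives no pointwise lower bound near $K$, so we cannot compare $v$ directly with a barrier. Instead we follow $v$ along a diffusion conditioned, in the sense of Doob, to reach $K$. Along its paths, \eqref{eq:L} becomes a conservation law in the variable $t$ with a martingale term.

A characteristic of this law gives an $L^1$ bound in $t$. Since the length density is $v^2$ when $n=3$, we need higher integrability. We obtain it from an interaction functional of the kind introduced by Varadhan (see \cite[Chapter 22]{Ta} and \cite{GP}), followed by the iteration of John and Nirenberg \cite{JN}.

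\subsection{A diffusion towards the singular set}
In this section $G$ denotes the minimal Green function of $1-\Delta$ on $M$ with pole $x_0$. Polar sets are those of zero Newtonian capacity.

\begin{lemma}\label{lem:H}
There is a positive solution $H$ of $\Delta H=H$ on $M$, independent of $x_0$, such that
\[
\sup_{x_0\in S}\int_MG\,(H+H^p)<\infty,\qquad \int_M\big(|\nabla G|H+G|\nabla H|\big)H^\alpha<\infty .
\]
\end{lemma}

\begin{proof}
We take $H=P\sigma$ for a nonzero measure $\sigma$ on $K$. Then $H$ is smooth on $M$, $|\nabla H|\leq CI\sigma\in L^1$, and $G\leq P(x_0,\cdot)$. Only integrability near $K$ needs checking.

If $K$ is not polar, choose $\sigma$ with bounded potential. The claim follows because $\nabla G$ is square integrable away from $x_0$.

If $K$ is polar, then $G=P(x_0,\cdot)$, which is smooth across $K$. Take $\mu$ from \eqref{eq:HW}, and let $\sigma$ be its restriction to the closed set $\{W^\mu\leq A\}$, with $A$ so large that $\sigma\neq0$. Now apply Lemma \ref{lem:wolff}.
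\end{proof}

Let $X_s$, $0\leq s<\zeta$, be the minimal diffusion on $M$ which starts at $x_0$ and has generator
\[
\mathcal Au:=H^{-2}\Div(H^2\nabla u)=H^{-1}(\Delta-1)(Hu).
\]
Denote its filtered probability space by $(\Omega,\cF_s,\PP)$. For $\phi\geq0$,
\begin{equation}\label{eq:occ}
\E\int_0^\zeta\phi(X_s)\,ds=\frac1{H(x_0)}\int_MGH\phi .
\end{equation}
Put $\eta:=G/H$. Choose a smooth function $b$ on $M$ with $0\leq b\leq1+|\nabla\log\eta|$, such that $b\geq|\nabla\log\eta|$ outside a compact neighborhood of $x_0$. Define
\[
\ell_s:=\int_0^s(H^{2\alpha}+bH^\alpha)(X_{s'})\,ds' .
\]
By Lemma \ref{lem:H} and \eqref{eq:occ}, both $\zeta$ and $\ell_\zeta$ are almost surely finite.

The function $f:=v/H$ satisfies $H^{p-1}\partial_tf^p=\mathcal Af+(1-\kappa\scal(g))f$. Set
\begin{gather*}
\Gamma_s:=\exp\int_0^s(1-\kappa\scal(g))(X_{s'})\,ds',\qquad a_s:=(H(X_s)/\Gamma_s)^{p-1},\\
F_s(t):=\Gamma_sf(X_s,t),\qquad Z_s(t):=\Gamma_s\nabla f(X_s,t).
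\end{gather*}
Note that $e^{-Cs}\leq\Gamma_s\leq e^{Cs}$. It\^o's formula gives
\begin{equation}\label{eq:law}
dF_s(t)=a_s\,\partial_tF_s(t)^p\,ds+d\mathcal N_s(t),\qquad
d[\mathcal N(t),\mathcal N(t')]_s=2\langle Z_s(t),Z_s(t')\rangle\,ds,
\end{equation}
where the $\mathcal N(t)$ are local martingales. Each functional differentiated below is a smooth function of $X_s$ and finitely many adapted $C^1$ processes, so the ordinary It\^o formula applies.

\subsection{An estimate along a characteristic}
Let $t_s$ solve
\[
\dot t_s=-p\,a_sF_s(t_s)^{p-1},\qquad t_0=8.
\]
Let $\theta_0$ be the first $s$ with $t_s=4$, and put $\theta_0:=\zeta$ if there is none. A bounded stopping time $\theta\leq\theta_0$ is \emph{admissible} if $X$ stays in a fixed compact subset of $M$ up to time $\theta$. There is a sequence of admissible times increasing to $\theta_0$. Up to an admissible time, all our local martingales are martingales.

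\begin{lemma}\label{lem:char}
If $\eps_0$ is small enough, independently of $v$, then $\PP(\theta_0=\zeta)\geq1/2$. Moreover, every admissible $\theta$ satisfies
\begin{equation}\label{eq:L1}
\E\Big[\int_0^4F_\theta(t)\,dt+\int_0^\theta a_sF_s(0)^p\,ds\Big]\leq A:=\int_0^8f(x_0,t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:law}, $F_s(t_s)$ is a positive local martingale for $s<\theta_0$. With probability at least $3/4$ it never exceeds $4f(x_0,8)$. By Lemma \ref{lem:H} and \eqref{eq:occ}, there is $A_0$, independent of $v$ and $x_0\in S$, such that $\int_0^\zeta a_s\,ds\leq A_0$ with probability at least $3/4$. Choose $\eps_0$ with $pA_0(4\eps_0/\min_SH)^{p-1}<4$. When both events occur, $t_s$ never reaches $4$.

By \eqref{eq:law}, the process
\[
\int_0^{t_s}F_s(t)\,dt+\int_0^sa_{s'}F_{s'}(0)^p\,ds'
\]
has drift $(1-p)a_sF_s(t_s)^p\leq0$. Its initial value is $A$ and $t_\theta\geq4$, which proves \eqref{eq:L1}.
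\end{proof}

\subsection{Higher integrability}
Subsets of $\Omega\times\R$ are measured by $\PP\otimes dt$, and $\cG_\omega$ denotes the section of a set $\cG$ at $\omega\in\Omega$.

\begin{lemma}\label{lem:JN}
For every $\eps>0$ there is $C_\eps$ with the following property. For each admissible $\theta$, there is a set $\cG\subset\Omega\times(2,3)$ of measure at least $1-\eps$ such that, almost surely,
\[
\int_{\cG_\omega}F_s(t)^{p-1}dt\leq C_\eps\quad\text{for all }s<\theta .
\]
\end{lemma}

\begin{proof}
Define $\Lambda>4$ by $(\Lambda/4)^{p-1}=3$. Put $\beta:=\Lambda^{1-p}/32$ and $\lambda_j:=\Lambda^j\lambda$ for $j\geq0$, where $\lambda$ will be chosen large.

\emph{Step 1: dissipation.} For $t\in[0,4]$, let
\[
e_s(t):=\frac{|Z_s(t)|^2}{(F_s(t)+\lambda)^2},\qquad D(t):=\int_0^\theta e_s(t)\,ds+\frac{F_\theta(t)}\lambda .
\]
Define $\Psi$ by $\Psi''(z)=(z+\lambda)^{-2}$ and $\Psi(0)=\Psi'(0)=0$. Put $q(z):=\int_0^zp\xi^{p-1}\Psi'(\xi)\,d\xi$. Then $0\leq\Psi\leq z/\lambda$ and $0\leq q\leq z^p/\lambda$. The drift of $\int_0^4\Psi(F_s)\,dt$ is
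\[
a_s\big(q(F_s(4))-q(F_s(0))\big)+\int_0^4e_s\,dt .
\]
Together with \eqref{eq:L1}, this gives
\begin{equation}\label{eq:D}
\E\int_0^4D(t)\,dt\leq2A/\lambda .
\end{equation}

\emph{Step 2: interaction of small and large values.} Fix $j$. Let $\rho_-$ be smooth and nonincreasing, equal to $1$ below $\lambda_j$ and to $0$ above $2\lambda_j$. Let $\rho_+$ be smooth and nondecreasing, equal to $0$ below $\lambda_{j+1}/2$ and to $1$ above $\lambda_{j+1}$. Taking them to be dilates of two fixed functions, we have
\begin{equation}\label{eq:rho}
|\rho_\pm'(z)|^2+|\rho_\pm''(z)|\leq C(n)(z+\lambda)^{-2}.
\end{equation}
Put $c_-:=p(2\lambda_j)^{p-1}$, $c_+:=p(\lambda_{j+1}/2)^{p-1}=3c_-$, and
\[
q_-(z):=-\int_z^\infty p\xi^{p-1}\rho_-'(\xi)\,d\xi,\qquad q_+(z):=\int_0^zp\xi^{p-1}\rho_+'(\xi)\,d\xi .
\]
Then
\begin{equation}\label{eq:q}
q_-\leq c_-\rho_-,\qquad q_+\geq c_+\rho_+,\qquad \rho_+q_-=\rho_-q_+=0 .
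\end{equation}
Define
\[
Q_s[l,r]:=\iint_{l<t<t'<r}\rho_-(F_s(t))\,\rho_+(F_s(t'))\,dt\,dt' .
\]

Fix $s_0\geq0$ and an interval $J=[l_0,r_0]\subset[1,4]$ with $0<|J|\leq1$. For $s\geq s_0$, move its endpoints by $\dot l=-c_-a_s$ and $\dot r=-c_+a_s$. Until they meet, $[l,r]$ lies in
\[
J':=[l_0-|J|/2,\,r_0]\subset[0,4].
\]
Write $Q_s$ for the functional on the moving interval. By \eqref{eq:law} and \eqref{eq:q}, the first order terms in its drift add up to
\[
a_s(c_-\rho_--q_-)(F_s(l))\int_l^r\rho_+(F_s)\,dt
+a_s(q_+-c_+\rho_+)(F_s(r))\int_l^r\rho_-(F_s)\,dt\geq0 .
\]
The It\^o correction is the integral over $l<t<t'<r$ of
\[
\rho_-''\rho_+|Z_s(t)|^2+\rho_-\rho_+''|Z_s(t')|^2+2\rho_-'\rho_+'\langle Z_s(t),Z_s(t')\rangle ,
\]
with $\rho_-$ evaluated at $F_s(t)$ and $\rho_+$ at $F_s(t')$. By \eqref{eq:rho}, the correction has absolute value at most $C_1|J|\int_{J'}e_s\,dt$, where $C_1=C_1(n)\geq1$. Put $\delta:=\beta/(8C_1)$.

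Work on the $\cF_{s_0}$-measurable event
\begin{equation}\label{eq:event}
\{s_0<\theta,\ Q_{s_0}[J]>\beta|J|^2\}.
\end{equation}
Let $\theta'$ be the first $s\geq s_0$ at which $s=\theta$, or $l=r$, or $\int_{s_0}^s\int_{J'}e=4\delta|J|$. The drift estimate gives $\E[Q_{\theta'}\mid\cF_{s_0}]\geq\beta|J|^2/2$. Also,
\[
0\leq Q_s\leq|J|\int_l^r\rho_+(F_s)\,dt\leq|J|^2 .
\]
Hence $Q_{\theta'}\geq\beta|J|^2/4$ with conditional probability at least $\beta/4\geq2\delta$. In that case $l\neq r$ at time $\theta'$. So either $\int_{s_0}^{\theta'}\int_{J'}e=4\delta|J|$, or $\theta'=\theta$ and $\int_{J'}\rho_+(F_\theta)\,dt\geq2\delta|J|$. Since $\rho_+(z)\leq z/\lambda$ and $|J'|=3|J|/2$, we conclude that
\begin{equation}\label{eq:box}
\PP\Big(\int_{J'}D\,dt>\delta|J'|\ \Big|\ \cF_{s_0}\Big)\geq2\delta\quad\text{on the event \eqref{eq:event}}.
\end{equation}

\emph{Step 3: the good set.} Let $\mathcal B\subset\Omega\times[0,4]$ be the set where the uncentered maximal function of $D$ in the variable $t$ exceeds $\delta$. By \eqref{eq:D} and the weak $L^1$ inequality, its measure is at most $4A/(\lambda\delta)$. Let $\pi_s$ be the conditional expectation of $1_{\mathcal B}$ with respect to $\cF_s\otimes\mathrm{Borel}$. Let $\cG$ consist of those $(\omega,t)\in\Omega\times(2,3)$ for which
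\[
\sup_{s\in\mathbb Q,\ s\geq0}\pi_s(\omega,t)\leq\delta,\qquad \sup_{s\leq\theta}\int_0^4F_s\,dt'\leq\frac\lambda8 .
\]
Apply Doob's inequality to $\pi_s$, and apply \eqref{eq:L1} with $\theta$ stopped when $\int_0^4F_s$ first reaches $\lambda/8$. The complement of $\cG$ then has measure at most $4A/(\lambda\delta^2)+8A/\lambda$. Fix $\lambda$, independently of $\theta$, to make this at most $\eps$.

By \eqref{eq:box}, $\pi_{s_0}\geq2\delta$ almost everywhere on the product of the event \eqref{eq:event} with $J$. Thus, almost surely,
\begin{equation}\label{eq:good}
|J\cap\cG_\omega|>0\quad\Longrightarrow\quad Q_s[J]\leq\beta|J|^2
\end{equation}
for all $j$, all rational $s<\theta$, and all $J$ as in Step 2 with rational endpoints. By continuity, both rationality restrictions can be removed.

\emph{Step 4: iteration.} Fix such an $\omega$ with $\cG_\omega\neq\emptyset$, and fix $s<\theta$. Put
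\begin{align*}
E_j&:=\{t\in(0,4):F_s(t)>\lambda_j\},\\
O_j&:=\{t\in\R:|E_j\cap(t',t)|>(t-t')/2\text{ for some }t'<t\}.
\end{align*}
These sets are open, $|E_j|\leq1/8$, $E_j\subset O_j$ and $O_{j+1}\subset O_j$. By the rising sun lemma, each component $I=(t_1,t_2)$ of $O_j$ satisfies $|I|=2|E_j\cap I|\leq1/4$.

Suppose that $|I\cap\cG_\omega|>0$. Then $J:=[t_1-|I|,t_2]$ lies in $[1,4]$. Since $t_1\notin O_j$, we have $F_s\leq\lambda_j$ on at least half of $[t_1-|I|,t_1]$. So \eqref{eq:good} gives
\[
\tfrac12|I|\,|E_{j+1}\cap I|\leq Q_s[J]\leq4\beta|I|^2 ,
\]
and therefore $|O_{j+1}\cap I|=2|E_{j+1}\cap I|\leq16\beta|I|$.

By induction, the components of $O_j$ which meet $\cG_\omega$ in positive measure have total length at most $(16\beta)^j$. Hence $|E_j\cap\cG_\omega|\leq2^{-j}\Lambda^{-j(p-1)}$, and
\[
\int_{\cG_\omega}F_s^{p-1}dt\leq\lambda^{p-1}+\sum_{j\geq0}\lambda_{j+1}^{p-1}|E_j\cap\cG_\omega|\leq\lambda^{p-1}(1+2\Lambda^{p-1}).\qedhere
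\]
\end{proof}

\subsection{Incompleteness}
It remains to pass from integrals along the diffusion to lengths.

\begin{lemma}\label{lem:incomplete}
Let $u>0$ be smooth on $M$ and $V:=u^{2\alpha}+bu^\alpha$. If $\int_0^\zeta V(X_s)\,ds<\infty$ with positive probability, then $u$ is not complete.
\end{lemma}

\begin{proof}
Solve $\mathcal A\psi=V\psi$ with boundary value $1$ on the domains of a smooth exhaustion of $M$. The solutions decrease to a smooth solution $0\leq\psi\leq1$ on $M$. By the Feynman--Kac formula,
\[
\psi(x_0)=\E\exp\Big(-\int_0^\zeta V(X_s)\,ds\Big)>0 .
\]
Dynkin's formula gives $\E\int_0^\zeta(V\psi)(X_s)\,ds\leq1$. By \eqref{eq:occ}, this means $\int_MGHV\psi\leq H(x_0)$.

Suppose that $u$ is complete. For each $\eps\in(0,1)$, the distance function of $u^{2\alpha}g$ provides a Lipschitz cutoff $0\leq\chi\leq1$ with compact support in $M$ and $|\nabla\chi|\leq\eps u^\alpha$. We may take $\chi=1$ on the compact neighborhood of $x_0$ used to define $b$.

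Testing $\Div(H^2\nabla\psi)\geq0$ with $\eta\chi^2\psi$ gives
\[
\int H^2\chi^2\psi\langle\nabla\eta,\nabla\psi\rangle
\leq-\int H^2\eta\big(\chi^2|\nabla\psi|^2+2\chi\psi\langle\nabla\chi,\nabla\psi\rangle\big)
\leq\int H^2\eta\,\psi^2|\nabla\chi|^2 .
\]
Since $-\Div(H^2\nabla\eta)=H(x_0)\delta_{x_0}$ and $H^2\eta=GH$, it follows that
\begin{align*}
H(x_0)\psi(x_0)^2&=\int H^2\langle\nabla\eta,\nabla(\chi^2\psi^2)\rangle
\leq2\int GH\psi^2\big(|\nabla\log\eta||\nabla\chi|+|\nabla\chi|^2\big)\\
&\leq2\eps\int GHV\psi\leq2\eps H(x_0).
\end{align*}
This is impossible for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Let $\theta$ be admissible and $R>0$. By Lemma \ref{lem:JN}, Fubini's theorem and Chebyshev's inequality, the subset of $\Omega\times(2,3)$ where $\int_0^\theta F_s(t)^{p-1}d\ell_s>R^2$ has measure at most
\[
\eps+\PP(\ell_\zeta>R)+C_\eps/R .
\]
Let $\theta\uparrow\theta_0$, then $R\to\infty$, and then $\eps\to0$. We find that $\int_0^{\theta_0}F_s(t)^{p-1}d\ell_s<\infty$ almost everywhere.

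Recall that $\PP(\theta_0=\zeta)\geq1/2$ and $\Gamma_s\geq e^{-C\zeta}$. So for almost every $t\in(2,3)$, with probability at least $1/2$,
\[
\int_0^\zeta(v^{2\alpha}+bv^\alpha)(X_s,t)\,ds\leq\int_0^\zeta\big(1+f(X_s,t)^{p-1}\big)\,d\ell_s<\infty .
\]
Apply Lemma \ref{lem:incomplete} to $u=v(\cdot,t)$.
\end{proof}

\section{From analysis to geometry}\label{sec:geom}

A Yamabe flow satisfies $g_t=\exp(-\int_0^t\scal(g_\tau)\,d\tau)\,g_0$. If it converges to a metric $h$ in $C^\infty_\loc$, then $h$ is conformal to $g_0$, and $\scal(h)=\lim\scal(g_t)$ must vanish. We use this throughout the section.

\subsection{Proof of Theorem \ref{th:general}}
If (1) holds, then $h$ is scalar flat and $g_0$ is the complete metric required in (2).

Assume (2), and write the complete metric as $w^{2\alpha}h$. Then $\Delta_hw\leq0$. If $w$ is constant, then $h$ is complete and we take the stationary flow. Otherwise, Theorem \ref{th:mono} with background $h$ gives a complete flow converging to $h$. Its scalar curvature is nonnegative because $\partial_tv\leq0$.

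\subsection{Proof of Theorem \ref{th:main} (2)}
Let $v$ solve \eqref{eq:L} on $M\times[0,t_1]$ and be complete at positive times. Then $(8/t_1)^{1/(p-1)}v(x,t_1t/8)$ solves \eqref{eq:L} on $M\times[0,8]$ and is also complete at positive times. Theorem \ref{th:growth} yields
\[
v(\cdot,t_1)^{2\alpha}\geq\eps_0^{2\alpha}\,t_1/8\quad\text{on }S,
\]
as required.

\subsection{Proof of Theorem \ref{th:main} (1)}
An attainable metric is scalar flat, and (2) rules out convergence when $\Capa(K)>0$. This proves necessity.

Suppose that $\Capa(K)=0$. Then $K$ is polar. Otherwise it would carry a measure $\sigma\neq0$ with bounded potential. This gives $\sigma(B(x,r))\leq Cr^{n-2}$, so $W^\sigma$ would be bounded, contrary to \eqref{eq:HW}.

We recall the classical extension theorem for superharmonic functions across closed polar sets, see \cite{Her}. It says that a positive function $\phi$ with $L\phi\geq0$ on $M$ lies in $L^1(N)$, and that $L\phi$ is a nonnegative measure $\mu$ on $N$. Let $\phi_1>0$ be a first eigenfunction of $L$ on $N$. Its eigenvalue $\lambda_1$ has the sign of $Y(N,g)$, and
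\begin{equation}\label{eq:eigen}
\lambda_1\int_N\phi\,\phi_1=\int_N\phi_1\,d\mu\geq0 .
\end{equation}
Now let $h=\phi^{2\alpha}g$ be scalar flat, so that $\mu$ is supported in $K$. By \eqref{eq:eigen}, $Y(N,g)\geq0$.

If $Y(N,g)=0$, then $\mu=0$ and $\phi$ is a multiple of $\phi_1$. Thus $h$ extends to a scalar flat metric on $N$. Theorem \ref{th:mass} with this background gives a complete flow converging to a constant multiple of $h$. A rescaling $g_t\mapsto cg_{t/c}$ makes the limit equal to $h$.

If $Y(N,g)>0$, then $L$ has a Green kernel $G_L$ comparable to $P$. With $\nu_j$ from Lemma \ref{lem:null}, put
\[
w:=G_L\Big(1+\sum_j\nu_j\Big).
\]
This function is smooth on $M$, satisfies $Lw>0$ there, and is at least $c\max\{1,w_j\}$ for all $j$. Hence $w^{2\alpha}g$ is complete and has positive scalar curvature. By Theorem \ref{th:general}, $h$ is attainable.

\subsection{Proof of Theorem \ref{th:main} (3)}
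By (1), we may assume $\Capa(K)=0$, and we must decide when $M$ has an incomplete scalar flat conformal metric. There is none if $Y(N,g)<0$, by \eqref{eq:eigen}.

A conformal factor which is bounded near some $x'\in K$ is incomplete. Indeed, $K$ has empty interior, and a shortest geodesic to $K$ from a point of $M$ close to $x'$ is a divergent curve of finite length.

If $Y(N,g)=0$, this applies to $\phi_1$. In this case \eqref{eq:eigen} also shows that every positive $\phi$ with $L\phi\geq0$ on $M$ is a multiple of $\phi_1$. So condition (2) of Theorem \ref{th:general} fails, as stated in the introduction.

If $Y(N,g)>0$, the scalar flat conformal factors are the potentials $G_L\mu$ of nonzero measures on $K$. When $K=\{x\}$, they are comparable to $d(x,\cdot)^{2-n}$ and hence complete. When $K$ contains two points $x\neq x'$, the factor $G_L(x,\cdot)$ is bounded near $x'$ and hence incomplete. This finishes the proof of Theorem \ref{th:main}.

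\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{DKS} P. Daskalopoulos, J. King and N. Sesum, \emph{Extinction profile of complete non-compact solutions to the Yamabe flow}, arXiv:1306.0859.

\bibitem{De} J. Deng, \emph{Locally conformally flat manifolds with positive scalar curvature: Kleinian groups, moduli spaces, and Euclidean rigidity}, arXiv:2609.02267.

\bibitem{GP} F. Golse and B. Perthame, \emph{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).

\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983).

\bibitem{Her} R.-M. Herv\'e, \emph{Recherches axiomatiques sur la th\'eorie des fonctions surharmoniques et du potentiel}, Ann. Inst. Fourier 12 (1962).

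\bibitem{HK} K. M. Hui and S. Kim, \emph{Existence and large time behaviour of finite points blow-up solutions of the fast diffusion equation}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961).

\bibitem{Ka} A. L. Karakhanyan, \emph{Singular Yamabe problem for scalar flat metrics on the sphere}, arXiv:1711.01669.

\bibitem{La} D. A. Labutin, \emph{Thinness for scalar-negative singular Yamabe metrics}, arXiv:math/0506226.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LZ} W. Li and H. Zhang, \emph{Singular Yamabe metrics on complements of closed sets}, arXiv:2610.21963.

\bibitem{Ma} L. Ma, \emph{Gap theorems for locally conformally flat manifolds}, arXiv:1209.5062.

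\bibitem{S19} M. B. Schulz, \emph{Instantaneously complete Yamabe flow on hyperbolic space}, arXiv:1612.02745.

\bibitem{S20} M. B. Schulz, \emph{Incomplete Yamabe flows and removable singularities}, arXiv:1907.02059.

\bibitem{TY} J. Takahashi and H. Yamamoto, \emph{Infinite-time incompleteness of noncompact Yamabe flow}, arXiv:2111.03222.

\bibitem{Ta} L. Tartar, \emph{From Hyperbolic Systems to Kinetic Theory}, Springer, 2008.

\bibitem{VW} J. L. V\'azquez and M. Winkler, \emph{The evolution of singularities in fast diffusion equations: infinite-time blow-down}, SIAM J. Math. Anal. 43 (2011).

\end{thebibliography}

\end{document}
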